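\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Unconditional stability]{Unconditional stability for inverse fractional conductivity problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fractional conductivity equations in which two points interact through a mean of their conductivities. For the harmonic mean, and for every power mean except the geometric and arithmetic ones, we prove that the inverse problem with partial data is stable in $L^2$ without a priori regularity. If the exterior is homogeneous and the contrast has one sign, then a bounded measurable conductivity depends continuously on its exterior Dirichlet-to-Neumann map. A $C^m$ conductivity lies within $C|\log\eps|^{-m}$ of every measurable conductivity in the class that fits its data to accuracy $\eps$. If the measurement set contains two materials, no sign condition is needed and the estimate holds on all of $\R^n$. These equations lack the product structure behind the Liouville reduction. The proof uses instead a strict convexity that makes oscillations visible in the data. We also show that the exponent $m$ is optimal for $n\ge2$, even with full data. For the geometric mean, the same construction settles the question of full data instability raised by Covi, Railo, Tyni and Zimmermann.
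\end{abstract}

\maketitle

\section{Introduction}

A stability estimate tells how far a coefficient that fits the measurements can be from the true one. The model case is the problem of Calder\'on \cite{C80}, in which the conductivity $\gamma$ in $\Div(\gamma\nabla u)=0$ is sought from the boundary Dirichlet-to-Neumann (DN) map. The basic estimate is the following.

\begin{theorem}[Alessandrini \cite{Ale88}]
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain, $r>n/2+2$ and $E>0$. There are $C,\sigma>0$ such that
\[
\|\gamma-\gamma'\|_{L^\infty(\Omega)}\le C|\log\eps|^{-\sigma}
\]
whenever $\gamma,\gamma'\ge E^{-1}$, both have $H^r(\Omega)$ norm at most $E$, and their DN maps differ by $\eps<1/e$ as operators $H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$.
\end{theorem}

This estimate has two weaknesses, and both belong to the problem itself. The first is the logarithm \cite{Man01}. The second is that the estimate is \emph{conditional}: it asks for regularity of the candidate $\gamma'$ as well as of the true conductivity $\gamma$. Rapidly oscillating conductivities can reproduce the data of a smooth one to any accuracy while staying away from it in every $L^p$; see \cite{AC08,FKR14,FP18}. In this article we show that the second weakness disappears for a natural family of nonlocal conductivity equations.

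Throughout, $n\ge1$, $0<s<1$, and $\Omega\subset\R^n$ is a nonempty bounded open set with no boundary regularity. The measurement set $W$ is any nonempty open subset of $\Omega_e=\R^n\setminus\overline\Omega$. By a \emph{conductivity} we mean a measurable function on $\R^n$, and by a \emph{kernel} a symmetric measurable function on $\R^n\times\R^n$, in each case bounded above and below by positive constants. Put $k(z)=|z|^{-n-2s}$ and $Du(x,y)=u(x)-u(y)$. Up to a normalizing constant, which we omit, the operator $\Div_s(\Theta\nabla^s\,\cdot)$ with kernel $\Theta$ has the bilinear form
\[
B_\Theta(u,v)=\frac12\iint_{\R^{2n}}\Theta(x,y)\,k(x-y)\,Du\,Dv\,dx\,dy,
\]
see \cite{DGLZ12,Cov20}. For $f\in H^s(\R^n)$ let $u_f\in f+\widetilde H^s(\Omega)$ be the solution of $B_\Theta(u_f,w)=0$ for all $w\in\widetilde H^s(\Omega)$. The exterior DN map is given by $\ip{\Lambda_\Theta f}{g}=B_\Theta(u_f,g)$. Partial data are measured by
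\[
\|\Lambda\|_W=\sup\{|\ip{\Lambda f}{g}|\,;\ f,g\in C_c^\infty(W),\ \|f\|_{H^s}=\|g\|_{H^s}=1\}.
\]
The full data norm $\|\Lambda\|_*$ is the same supremum over all unit vectors of $H^s(\R^n)$.

To pass from a conductivity to a kernel one has to choose a \emph{mean}, that is, a smooth symmetric function $F\colon(0,\infty)^2\to(0,\infty)$ with $F(t,t)=t$ and $\partial_aF(t,a)>0$. We then set
\[
\Theta_\gamma(x,y)=F(\gamma(x),\gamma(y)),\qquad \Lambda_\gamma=\Lambda_{\Theta_\gamma}.
\]
Since $\Theta_\gamma(x,x)=\gamma(x)$, all means formally lead to the classical conductivity equation as $s\uparrow1$. The harmonic mean, which treats the two halves of a bond as resistors in series, is used in nonlocal models of heterogeneous media \cite{Fan22}. Work on the inverse problem has concentrated on the geometric mean $F(t,a)=\sqrt{ta}$. Its product form permits a Liouville reduction to the fractional Schr\"odinger equation, for which uniqueness and stability were proved in \cite{GSU20,RS20}. For the geometric mean the following is known.

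\begin{itemize}
\item \emph{Uniqueness.} After the works \cite{Cov20,CRZ}, Uhlmann and Zimmermann \cite{UZ} proved that the data on any $W$ determine a bounded measurable conductivity on $\R^n$. They list stability in this class as an open problem.
\item \emph{Conditional stability.} Covi, Railo, Tyni and Zimmermann \cite{CRTZ} obtained a logarithmic estimate from full data on smooth domains. Covi, Kujanp\"a\"a and Railo \cite{CKR} treated partial data, with a logarithmic modulus for conductivities that agree in $\Omega_e$ and a log-log modulus when their difference has compact support away from $W$. Both papers assume Sobolev bounds of order greater than $2s$ on both conductivities. A regularized reconstruction method is given in \cite{DRR}.
\item \emph{Instability.} Exponential instability for data on an annulus is proved in \cite{CRTZ}, following \cite{Man01,RS18}; see also \cite{BCR}. The case of full data is left open in \cite{CRTZ}.
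\end{itemize}
Less is known about the stable recovery of a nonlocal principal part when no Liouville reduction is available. For fractional powers of divergence form operators, Baers and R\"uland \cite{BR} recently obtained a triple logarithmic estimate.

\subsection{Main results}

Our results depend on the mean through the function
\[
K_F(t,a)=\partial_t\partial_a\log\partial_aF(t,a).
\]
We call $F$ \emph{curved} if $K_F$ has no zeros and \emph{flat} if $K_F\equiv0$. For the power mean $F(t,a)=((t^p+a^p)/2)^{1/p}$ one finds
\[
K_F(t,a)=p(p-1)\frac{(ta)^{p-1}}{(t^p+a^p)^2}.
\]
Thus the geometric mean ($p=0$) and the arithmetic mean ($p=1$) are flat. All other power means, including the harmonic mean ($p=-1$), are curved.

Fix a compact interval $I\subset(0,\infty)$ with nonempty interior, and consider the two classes of measurable conductivities
\[
\cG=\{\gamma\,;\ \gamma\in I\text{ in }\R^n\},\qquad
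\cG_1=\{\gamma\,;\ \gamma\in I\text{ in }\Omega,\ \gamma=1\text{ in }\R^n\setminus\Omega\}.
\]
We say that the inverse problem is \emph{stable at $\gamma$} in one of these classes if, for sequences $\gamma_j$ in the class,
\[
\|\Lambda_{\gamma_j}-\Lambda_\gamma\|_W\to0\quad\Longrightarrow\quad\gamma_j\to\gamma\ \text{ in }L^2_{\rm loc}(\R^n).
\]
Neither class is compact in this topology, so stability does not follow from uniqueness. Our first theorem concerns a body in a homogeneous exterior.

\begin{theorem}\label{thm:main}
Let $F$ be a curved mean.
\begin{enumerate}[(i)]
\item The inverse problem is stable in $\cG_1$ at every $\gamma\in\cG_1$ if and only if $1$ is not an interior point of $I$. In that case, if $\overline W\cap\overline\Omega=\emptyset$, the map $\gamma\mapsto\Lambda_\gamma$ is a homeomorphism from $(\cG_1,\|\cdot\|_{L^2(\Omega)})$ onto its range with the distance $\|\cdot\|_W$.
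\item If $F$ is the harmonic mean, then for any $I$ the problem is stable in $\cG_1$ at every $\gamma\in\cG_1\cap C(\R^n)$ with $\sup\gamma>1$.
\item Let $\gamma\in\cG_1$, and assume either that $1$ is not an interior point of $I$ or that $F$ and $\gamma$ are as in (ii). If $\gamma|_\Omega$ extends to a function in $C^m(\R^n)$ for an integer $m\ge1$, then there is $C>0$ such that
\begin{equation}\label{eq:main}
\|\gamma-\gamma'\|_{L^2(\Omega)}\le C\,\bigl|\log\|\Lambda_\gamma-\Lambda_{\gamma'}\|_W\bigr|^{-m}
\end{equation}
for all $\gamma'\in\cG_1$ with $\|\Lambda_\gamma-\Lambda_{\gamma'}\|_W\le1/2$.
\end{enumerate}
\end{theorem}

In the second theorem the conductivity is unknown on all of $\R^n$, as in \cite{CRTZ,UZ}, and there is no condition on $I$. We write $\|v\|_{L^2_s}^2=\int_{\R^n}v^2(1+|x|)^{-n-2s}\,dx$.

\begin{theorem}\label{thm:global}
Let $F$ be a curved mean and $\gamma\in\cG$.
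\begin{enumerate}[(i)]
\item If $\gamma$ is a.e.\ constant on some ball in $W$, but not on $W$, then the inverse problem is stable at $\gamma$ in $\cG$.
\item Suppose in addition that $\gamma$ agrees outside $W$ with a conductivity $\tilde\gamma\in H^m_{\rm loc}(\R^n)$ that is constant near infinity, where $m>0$ is real. Then
\[
\|\gamma-\gamma'\|_{L^2_s}\le C|\log\eps|^{-m}
\]
for all $\gamma'\in\cG$ with $\eps=\|\Lambda_\gamma-\Lambda_{\gamma'}\|_W\le1/2$. If $F$ is real analytic and $\tilde\gamma$ is real analytic near $\R^n\setminus W$, the right side can be replaced by $C\eps^{\vartheta}$ for some $\vartheta>0$.
\item If $F$ is real analytic, the problem is also stable in $\cG$ at every $\gamma$ that is continuous and nowhere real analytic on some ball in $W$.
\end{enumerate}
\end{theorem}

Neither the curvature of $F$ nor the condition on $\gamma|_W$ can simply be dropped.

\begin{theorem}\label{thm:counter}
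\begin{enumerate}[(i)]
\item If $F$ is flat, the inverse problem is not stable, in $\cG$ or in $\cG_1$, at any $\gamma$ that takes values in the interior of $I$ on a subset of $\Omega$ of positive measure.
\item If $F$ is curved and $W$ is bounded, there are distinct smooth $\gamma,\gamma'\in\cG$, equal to the same constant near infinity, with $\|\Lambda_\gamma-\Lambda_{\gamma'}\|_W=0$.
\end{enumerate}
\end{theorem}

Finally, the logarithmic rates above are optimal for integer $m$ and $n\ge2$, even if full data are available. This part holds for every mean. For the geometric mean it answers the question left open in \cite{CRTZ}.

\begin{theorem}\label{thm:instability}
Let $n\ge2$, let $F$ be any mean and let $m\ge0$ be an integer. Let $\gamma_0$ be a conductivity that equals a constant from the interior of $I$ on a ball $O\Subset\Omega$. Let $\mathcal C$ be the set of $\gamma\in\gamma_0+C_c^m(O)$ with $\gamma(O)\subset I$ and $\|\gamma-\gamma_0\|_{C^m}\le1$.
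\begin{enumerate}[(i)]
\item There are $c,C>0$ such that for every integer $M\ge1$ some $\gamma,\gamma'\in\mathcal C$ satisfy
\[
\|\gamma-\gamma'\|_{L^2}\ge cM^{-m},\qquad\|\Lambda_\gamma-\Lambda_{\gamma'}\|_*\le Ce^{-cM}.
\]
\item Let $\omega$ be nondecreasing with $\omega(t)=o(|\log t|^{-m})$ as $t\to0$. There are $\gamma,\gamma_j\in\mathcal C$ with $\eps_j=\|\Lambda_\gamma-\Lambda_{\gamma_j}\|_*\to0$ and $\|\gamma-\gamma_j\|_{L^2}>j\,\omega(\eps_j)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some comments on the scope of these results follow.
\begin{enumerate}[(i)]
\item Under the hypotheses of the estimates, any conductivity in the class that fits noisy data within the noise level is accurate to the stated rate. No smoothness penalty is needed, and $m$ need not be known.
\item The constants depend on $\gamma$ but not on $\gamma'$. The one in \eqref{eq:main} comes from a compactness argument. Theorem~\ref{thm:instability} with $m=0$ shows that no single modulus works for all $\gamma$.
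\item For the geometric mean our results are negative: by Theorem~\ref{thm:counter}(i), there is no $L^2$ stability in the bounded measurable class. On the other hand, Theorem~\ref{thm:counter}(ii) shows that the uniqueness theorem of \cite{UZ} does not extend unchanged to any curved mean.
\item The conductivities constructed for Theorem~\ref{thm:counter}(ii) agree in $\Omega$. We do not know whether the data determine $\gamma|_\Omega$ for a curved mean when $\gamma|_W$ is analytic and nonconstant.
\end{enumerate}
\end{remark}

The proofs rest on the following observation. Apart from a part determined by $\gamma|_W$, the DN map is locally the sum of a multiplication operator and an operator with bounded integral kernel, and the two can be separated with H\"older stability. Where $\gamma=t_0$, the multiplier is a potential of $b=F(t_0,\gamma)$, which controls $b$ in a weak norm. For the geometric mean this potential is the term $(-\Delta)^s\gamma^{1/2}$ used in \cite{CRZ,UZ,DRR}. For a curved mean, the interaction with any other material is a strictly convex or strictly concave function of $b$. Weak control of both quantities gives strong control of $b$, by a principle familiar from the calculus of variations \cite{Vis84}. In Theorem~\ref{thm:global} the other material lies in $W$. In Theorem~\ref{thm:main} it is the unknown body itself, which we reach by Runge approximation as in \cite{GSU20,RS20}.

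\subsection{Organization of the article}
Section~\ref{sec:prelim} fixes notation and records the convexity property of curved means. Section~\ref{sec:approx} contains a quantitative approximation lemma. Theorems~\ref{thm:main} and~\ref{thm:global} are proved in Section~\ref{sec:stability}, Theorem~\ref{thm:counter} in Section~\ref{sec:counter}, and Theorem~\ref{thm:instability} in Section~\ref{sec:instability}. Two auxiliary lemmas are proved in Appendix~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}
We write $H=\widetilde H^s(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Every $B_\Theta$ is coercive on $H$, and the embeddings $H\to L^2(\Omega)\to H^*$ are compact with dense range.

Put $\lambda=n/2+s$ and $\eta(y)=y/|y|^2$. For a function $h$ let
\[
h^\sharp(y)=k(y)\,h(\eta(y)).
\]
Direct calculation gives
\begin{equation}\label{eq:inversion}
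\begin{gathered}
\frac{k(x-y)}{k(y)}=\bigl(1-2x\cdot\eta(y)+|x|^2|\eta(y)|^2\bigr)^{-\lambda},\\
\int h^\sharp\,dy=\int h(\zeta)|\zeta|^{2s-n}\,d\zeta.
\end{gathered}
\end{equation}
Let $\cB_N$ be the space of real $h\in L^2(\R^n)$ whose Fourier transform is supported in $\{|\xi|\le N\}$. Let $\Pi_N$ be the Fourier multiplier $\chi_0(\xi/N)$, where $\chi_0\in C_c^\infty(B_1)$ is real, even and equal to $1$ near $0$. We use three standard facts:
\begin{itemize}
\item $\|h-\Pi_Nh\|_{H^a}\le CN^{a-a'}\|h\|_{H^{a'}}$ for $a\le a'$;
\item $\Pi_Nh\to h$ uniformly if $h\in C_c(\R^n)$;
\item $h-\Pi_Nh=O(N^{-\infty})$ locally uniformly on any open set where $h\in L^2$ is smooth.
\end{itemize}
If $U$ is closed and $0\notin U$, then $k\,dy$ is a finite measure on $U$. By the second fact,
\begin{equation}\label{eq:density}
\{h\circ\eta\,;\ h\in\cB_N,\ N\ge1\}\quad\text{is dense in }L^2(U,k\,dy).
\end{equation}

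\subsection{The exterior DN map}
Let $L_\Theta\colon H\to H^*$ be the operator of the form $B_\Theta$, and $G_\Theta=L_\Theta^{-1}$. For $f\in C_c^\infty(\Omega_e)$ and $w\in H$ we have $B_\Theta(f,w)=-\ip{R_\Theta f}{w}$, where
\[
R_\Theta f(y)=\int\Theta(x,y)k(x-y)f(x)\,dx,\qquad y\in\Omega.
\]
Hence $u_f=f+G_\Theta R_\Theta f$, and for $f,g\in C_c^\infty(\Omega_e)$,
\begin{equation}\label{eq:schur}
\ip{\Lambda_\Theta f}{g}=B_\Theta(f,g)-S_\Theta(f,g),\qquad S_\Theta(f,g)=\ip{R_\Theta g}{G_\Theta R_\Theta f}.
\end{equation}
When $\Theta=\Theta_\gamma$ we use the subscript $\gamma$ for these objects.

For these operators, homogenization amounts to weak$^*$ convergence of the kernels \cite{BE}. We need the following version for DN maps, which is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:weak}
Let $\Theta_j$ be kernels with common positive upper and lower bounds, and let $\Theta_j\to\Theta$ weakly$^*$ in $L^\infty(\R^{2n})$. Then $\ip{\Lambda_{\Theta_j}f}{g}\to\ip{\Lambda_\Theta f}{g}$ for all $f,g\in H^s(\R^n)$. If moreover $\Theta_j=\Theta$ on $K^c\times K^c$ for a compact set $K$ disjoint from $\overline W$, then $\|\Lambda_{\Theta_j}-\Lambda_\Theta\|_W\to0$.
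\end{lemma}

\subsection{Means and convexity}\label{sec:means}
Given $t_0>0$, the function $\beta=F(t_0,\cdot)$ is an increasing diffeomorphism onto its range and fixes $t_0$. We replace a conductivity $\gamma$ by $b=\beta(\gamma)$. On compact ranges this changes distances by bounded factors only. Define $\Psi$ by $\Psi(\beta(a),\beta(t))=F(t,a)$. Then $\Psi$ is smooth and symmetric, and
\[
\Theta_\gamma(x,y)=\Psi(b(x),b(y)),\qquad\Psi(\tau,t_0)=\tau.
\]

\begin{lemma}\label{lem:convex}
We have $\partial_1^2\Psi(\tau,\rho)=(\rho-t_0)\,\Xi(\tau,\rho)$, where $\Xi$ is smooth. If $F$ is curved, then $\Xi$ has no zeros. If $F$ is flat, then $\Xi\equiv0$.
\end{lemma}

\begin{proof}
The chain rule gives $\partial_1\Psi(\beta(a),\beta(t))=\partial_aF(t,a)/\partial_aF(t_0,a)>0$. Taking the logarithmic derivative in $a$, we get
\[
\beta'(a)\,\frac{\partial_1^2\Psi}{\partial_1\Psi}(\beta(a),\beta(t))=\int_{t_0}^tK_F(t',a)\,dt'.
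\]
It remains to note that $(\beta(t)-t_0)/(t-t_0)$ is smooth and positive.
\end{proof}

We also record the effect of a lamination. Let $K\subset\Omega$ be compact and let $r>0$ be small enough that $b\pm r1_K$ stays in a compact subset of the range of $\beta$. For $b_j=b+r1_K\sgn\sin(jx_1)$ we have
\begin{equation}\label{eq:laminate}
\Psi(b_j(x),b_j(y))\ \overset{*}{\rightharpoonup}\ \frac14\sum_{\pm,\pm}\Psi\bigl(b(x)\pm r1_K(x),\,b(y)\pm r1_K(y)\bigr).
\end{equation}
Indeed, the indicator of each of the four sign patterns of $(\sin jx_1,\sin jy_1)$ tends weakly$^*$ to $1/4$.

\section{Approximation lemmas for exterior potentials}\label{sec:approx}

The potentials $k*f$ with $f$ supported in a small ball are dense on sets away from that ball. This is a form of the Runge property \cite{DSV17,GSU20}, which was quantified in \cite{RS20}. To reach the optimal exponents we need that resolving the frequency $N$ costs only $e^{CN}$. We derive this from an explicit identity. Below, $(a)_j=a(a+1)\cdots(a+j-1)$.

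\begin{lemma}\label{lem:monomial}
For every multi-index $\alpha$ with $|\alpha|=l$ there are real numbers $c_{\alpha\nu}$ such that
\[
k\,\eta^\alpha=\sum_{|\nu|=l}c_{\alpha\nu}\frac{\partial^\nu k}{\nu!}\quad\text{in }\R^n\setminus\{0\},\qquad\sum_{|\nu|=l}|c_{\alpha\nu}|\le(2n)^l.
\]
\end{lemma}

\begin{proof}
By induction, $\Delta^jk(y)=4^j(\lambda)_j(s+1)_j|y|^{-2\lambda-2j}$. For fixed $y\neq0$ and small $x$, the binomial series therefore gives
\[
k(y)(1+2x\cdot\eta(y))^{-\lambda}=(|y+x|^2-|x|^2)^{-\lambda}=\sum_{j\ge0}\frac{|x|^{2j}}{4^jj!\,(s+1)_j}\Delta^jk(y+x).
\]
The terms of degree $l$ in $x$ are
\[
\frac{(\lambda)_l}{l!}(-2x\cdot\eta)^l\,k=\sum_{2j\le l}\frac{|x|^{2j}(x\cdot\nabla)^{l-2j}\Delta^jk}{4^jj!\,(s+1)_j\,(l-2j)!}.
\]
On the left, the coefficient of $x^\alpha k\eta^\alpha$ has modulus $2^l(\lambda)_l/\alpha!$. This is at least $1$, since $\lambda\ge1/2$. Expand the right side in the terms $x^\alpha\partial^\nu k$. As $4^jj!\,(s+1)_j\ge(2j)!$, the moduli of all its coefficients add up to at most
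\[
\sum_{2j\le l}\frac{n^l}{(2j)!\,(l-2j)!}\le\frac{(2n)^l}{l!}.
\]
Now compare the coefficients of $x^\alpha$ and use $\nu!\le l!$.
\end{proof}

\begin{lemma}\label{lem:runge}
Let $V$ be a ball centred at $0$ and let $U$ be a closed set disjoint from $\overline V$. There is $C_0>0$ such that for all $N\ge1$ and $h\in\cB_N$ some $f\in C_c^\infty(V)$ satisfies
\[
\|f\|_{C^1}\le e^{C_0N}\|h\|_{L^2},\qquad|k*f-h^\sharp|\le e^{-N}\|h\|_{L^2}\,k\quad\text{on }U.
\]
\end{lemma}

\begin{proof}
Let $\|h\|_{L^2}=1$. Then $h$ is entire and $|\partial^\alpha h(0)|\le CN^{n/2+|\alpha|}$. Inserting Lemma~\ref{lem:monomial} into the Taylor series of $h$ yields
\[
h^\sharp=\sum_\nu c_\nu\frac{\partial^\nu k}{\nu!},\qquad\sum_{|\nu|=l}|c_\nu|\le CN^{n/2}\frac{(2n^2N)^l}{l!}.
\]
Since $k$ is homogeneous and analytic away from $0$, there is $C_1$ such that
\[
\sum_{|\nu|=l}\frac{|\partial^\nu k|}{\nu!}\le C_1^{l+1}k\quad\text{on }U,\qquad l\ge0.
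\]
Fix $r>0$ so small that $Q=[-r,r]^n\subset V$, that $3^nC_1r\le1/2$, and that $k(y+\cdot)$ is the sum of its Taylor series on $Q$ for all $y\in U$. Then $A:=\sum_\nu|c_\nu|r^{-|\nu|}\le e^{CN}$.

By Bernstein's inequality, a polynomial of degree at most $L$ that is bounded by $1$ on $[-1,1]$ is bounded by $3^L$ on the unit disc. Applying this in each variable, we see that the coefficients of a polynomial $P$ of degree at most $L$ on $\R^n$ satisfy $|P_\nu|\le3^{nL}r^{-|\nu|}\sup_Q|P|$. The Hahn--Banach theorem thus provides a signed measure $\mu$ on $Q$ with
\[
\int x^\nu\,d\mu=c_\nu\quad(|\nu|\le L),\qquad\|\mu\|\le3^{nL}A.
\]
For $y\in U$ the terms of degree at most $L$ cancel, and
\[
\Bigl|\int k(y+x)\,d\mu(x)-h^\sharp(y)\Bigr|\le2\cdot3^{nL}A\sum_{l>L}r^lC_1^{l+1}k(y)\le2C_1A\,2^{-L}k(y).
\]
Choose $L\le CN$ so that this is at most $\frac12e^{-N}k(y)$. Then $\|\mu\|\le e^{CN}$. Let $f$ be the reflection of $\mu$ in the origin, mollified at a small scale $t$. Mollification changes the potential on $U$ by at most $Ct\|\mu\|k$, and $\|f\|_{C^1}\le Ct^{-n-1}\|\mu\|$. Taking $t=e^{-C'N}$ with $C'$ large finishes the proof.
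\end{proof}

\section{Stability estimates}\label{sec:stability}

In this section $U=\R^n\setminus W$. All conductivities take values in a fixed compact subinterval of $(0,\infty)$, on which the constants may depend.

\subsection{Reduction lemma}
The first estimate below is the exterior determination of \cite{CRZ}, carried out at Lebesgue points as in \cite{UZ}. The other two separate the terms in \eqref{eq:schur}.

\begin{lemma}\label{lem:reduction}
Let $F$ be any mean, let $V\Subset W$ be a ball and let $\theta=n/(n+2s)$. Suppose that $\|\Lambda_\gamma-\Lambda_{\gamma'}\|_W\le\eps$ with $0<\eps\le1$, and put
\[
\kappa(x)=\int_U\bigl[F(\gamma(x),\gamma'(y))-F(\gamma(x),\gamma(y))\bigr]k(x-y)\,dy,\qquad x\in W.
\]
Then, for all $f\in C_c^\infty(V)$,
\begin{gather}
\|\gamma-\gamma'\|_{L^\infty(W)}\le C\eps,\label{eq:ext}\\
\Bigl|\int\kappa f\,dx\Bigr|\le C\eps^\theta\|f\|_{C^1},\label{eq:kappa}\\
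|S_{\gamma'}(f,f)-S_\gamma(f,f)|\le C\eps^\theta\|f\|_{C^1}^2.\label{eq:S}
\end{gather}
\end{lemma}

\begin{proof}
Let $x_0\in W$ be a Lebesgue point of $\gamma$ and $\gamma'$. Fix $0\ne g\in C_c^\infty(\R^n)$ and let $g_r(x)=r^{s-n/2}g((x-x_0)/r)$. As $r\to0$, the functions $g_r$ stay bounded in $H^s$ and tend to $0$ in $L^2$, so $S_\gamma(g_r,g_r)\to0$. Since $\gamma(x_0+r\,\cdot)\to\gamma(x_0)$ locally in measure, rescaling and dominated convergence give
\[
B_\gamma(g_r,g_r)\to\frac{\gamma(x_0)}2\iint k(x-y)|Dg|^2\,dx\,dy.
\]
The same holds for $\gamma'$, so \eqref{eq:ext} follows from \eqref{eq:schur}.

Take a ball $V'$ with $V\Subset V'\Subset W$. For $f,g\in C_c^\infty(V')$, split the integral defining $(B_{\gamma'}-B_\gamma)(f,g)$ into the part over $W\times W$ and the part where one variable lies in $U$. Up to errors $O(\eps)\|f\|_{H^s}\|g\|_{H^s}$, the first part is zero and the second is $\int\kappa fg$, by \eqref{eq:ext}. Hence
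\begin{equation}\label{eq:split}
\Bigl|\int\kappa fg\,dx-(S_{\gamma'}-S_\gamma)(f,g)\Bigr|\le C\eps\|f\|_{H^s}\|g\|_{H^s}.
\end{equation}
This extends bilinearly to complex $f$ and $g$.

Now let $f\in C_c^\infty(V)$, and fix $\chi\in C_c^\infty(V')$ equal to $1$ on $V$. Let $a$ be the side length of a cube containing $V'$. For $\xi\in(2\pi/a)\{1,\dots,M\}^n$ put $f_\xi=fe^{i\xi\cdot x}$ and $g_\xi=\chi e^{-i\xi\cdot x}$. Then $f_\xi g_\xi=f$ and $\|f_\xi\|_{H^s}\|g_\xi\|_{H^s}\le CM^{2s}\|f\|_{C^1}$. For fixed $y\in\Omega$, the numbers $R_\gamma f_\xi(y)$ are Fourier coefficients of a function bounded by $C\|f\|_{L^\infty}$. Bessel's inequality gives
\[
\sum_\xi\|R_\gamma f_\xi\|_{L^2(\Omega)}^2\le C\|f\|_{L^\infty}^2,\qquad\sum_\xi\|R_\gamma g_\xi\|_{L^2(\Omega)}^2\le C.
\]
Thus $\sum_\xi|S_\gamma(f_\xi,g_\xi)|\le C\|f\|_{L^\infty}$, and likewise for $\gamma'$. Averaging \eqref{eq:split} over $\xi$, we obtain
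\[
\Bigl|\int\kappa f\,dx\Bigr|\le C(\eps M^{2s}+M^{-n})\|f\|_{C^1}.
\]
The choice $M=\lceil\eps^{-1/(n+2s)}\rceil$ proves \eqref{eq:kappa}. Finally, \eqref{eq:S} follows from \eqref{eq:split} and from \eqref{eq:kappa} applied to $f^2$.
\end{proof}

\begin{proposition}\label{prop:low}
Let $F$ be any mean, and let $\gamma=t_0$ on a ball $V\Subset W$ centred at $0$. There are $c_0,C,\eps_0>0$ with the following property. Suppose that $\|\Lambda_\gamma-\Lambda_{\gamma'}\|_W\le\eps$ with $0<\eps\le\eps_0$. Put $N=c_0|\log\eps|$, $b=\beta(\gamma)$ and $b'=\beta(\gamma')$. Then for all $h\in\cB_{2N}$,
\begin{equation}\label{eq:low1}
\Bigl|\int_U(b'-b)h^\sharp\,dy\Bigr|\le Ce^{-N}\|h\|_{L^2}.
\end{equation}
If also $\gamma'=t_0$ on $V$, then
\begin{equation}\label{eq:low2}
\bigl|\ip{b'h^\sharp}{G_{\gamma'}(b'h^\sharp)}-\ip{bh^\sharp}{G_\gamma(bh^\sharp)}\bigr|\le Ce^{-N}\|h\|_{L^2}^2.
\end{equation}
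Moreover, $\|\Lambda_{\gamma_j}-\Lambda_\gamma\|_W\to0$ implies $\beta(\gamma_j)\to b$ weakly$^*$ in $L^\infty(\R^n)$. In particular, the data on $W$ determine $\gamma$ among all conductivities.
\end{proposition}

\begin{proof}
Let $\|h\|_{L^2}=1$, and take $f$ from Lemma~\ref{lem:runge} with $2N$ in place of $N$. Since $\gamma=t_0$ on $V$, we have $\int\kappa f=\int_U(b'-b)(k*f)$. By \eqref{eq:kappa}, the left side of \eqref{eq:low1} is at most $C(\eps^\theta e^{2C_0N}+e^{-2N})$.

If also $\gamma'=t_0$ on $V$, then $R_\gamma f=b\,(k*f)$ and $R_{\gamma'}f=b'\,(k*f)$. By \eqref{eq:S} and $\|h\|_{L^\infty}\le CN^{n/2}$, the left side of \eqref{eq:low2} is at most $C(\eps^\theta e^{4C_0N}+N^{n/2}e^{-2N})$. Both estimates follow with $c_0=\theta/(4C_0+1)$. The weak$^*$ convergence follows from \eqref{eq:low1} and \eqref{eq:density} on $U$, and from \eqref{eq:ext} on $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
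We take $t_0=1$ and translate so that $0\in W$. For $\gamma,\gamma_j\in\cG_1$ we write
\[
b=\beta(\gamma),\quad b_j=\beta(\gamma_j),\quad\delta_j=b_j-b,\quad\Theta=\Theta_\gamma,\quad\Theta_j=\Theta_{\gamma_j},
\]
and $\eps_j=\|\Lambda_{\gamma_j}-\Lambda_\gamma\|_W$. The functions $\delta_j$ vanish outside $\Omega$. We first show that the data control the whole kernel weakly.

\begin{lemma}\label{lem:kernel}
If $\eps_j\to0$, then $\delta_j\to0$ and $\Theta_j\to\Theta$ weakly$^*$.
\end{lemma}

\begin{proof}
The first claim is part of Proposition~\ref{prop:low}. Let $\overline\Theta$ be the weak$^*$ limit of a subsequence of $\Theta_j$. Outside $\Omega\times\Omega$, the kernel $\Theta_j$ equals $1$, $b_j(x)$ or $b_j(y)$. So $\overline\Theta=\Theta$ there. By Lemma~\ref{lem:weak}, the two kernels have the same data on $W$, and \eqref{eq:schur} gives
\[
\ip{b\,(k*g)}{(G_{\overline\Theta}-G_\Theta)(b\,(k*f))}=0,\qquad f,g\in C_c^\infty(W).
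\]
The functions $b\,(k*f)$ are dense in $L^2(\Omega)$ by Lemma~\ref{lem:runge} and \eqref{eq:density}. Hence $G_{\overline\Theta}=G_\Theta$, and the two forms agree on $H$. Testing them with functions of disjoint supports shows that $\overline\Theta=\Theta$ a.e.\ on $\Omega\times\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that $1$ is not an interior point of $I$, and let $\eps_j\to0$. After passing to a subsequence, $\delta_j^2\to\mu\ge0$ weakly$^*$. We must show that $\mu=0$.

The interval $\beta(I)$ lies on one side of $1$. By Lemma~\ref{lem:convex} there are $\sigma\in\{\pm1\}$ and $c>0$ with $\sigma\partial_1^2\Psi(\tau,\rho)\ge2c|\rho-1|$ on $\beta(I)^2$. We change one argument of $\Psi$ at a time and use convexity. On $\Omega\times\Omega$ this gives
\begin{align*}
\sigma(\Theta_j-\Theta)\ge{}&\sigma\,\partial_2\Psi(b_j(x),b(y))\,\delta_j(y)+\sigma\,\partial_1\Psi(b(x),b(y))\,\delta_j(x)\\
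&+c\,|b(y)-1|\,\delta_j(x)^2.
\end{align*}
The first two terms on the right tend weakly$^*$ to zero. For the first, approximate $\partial_2\Psi$ uniformly by polynomials and test with tensor products. The left side tends weakly$^*$ to zero by Lemma~\ref{lem:kernel}. Therefore $|b(y)-1|\mu(x)=0$ a.e., and $\mu=0$ unless $\gamma\equiv1$. If $\gamma\equiv1$, then $1$ is an endpoint of $I$ and the $\delta_j$ have one sign. Their weak$^*$ convergence is then convergence in $L^1$, and again $\mu=0$. This proves stability. If $\overline W\cap\overline\Omega=\emptyset$, the forward map is continuous by Lemma~\ref{lem:weak} with $K=\overline\Omega$.

Conversely, let $1$ be an interior point of $I$. Choose $r>0$ with $[1-3r,1+3r]\subset\beta(I)$. By Lemma~\ref{lem:convex} and Jensen's inequality in each variable, the function
\[
\tau\mapsto\frac14\sum_{\pm,\pm}\Psi(\tau\pm r,\tau\pm r)-\Psi(\tau,\tau)
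\]
has opposite signs at $1-2r$ and $1+2r$. Let $\tau_0$ be a zero between these points. Let $b=\tau_0$ on a closed ball $K\subset\Omega$ and $b=1$ elsewhere. The limit in \eqref{eq:laminate} is then $\Theta$: on $K\times K$ by the choice of $\tau_0$, and elsewhere because $\Psi(\tau,1)=\tau$. So $\eps_j\to0$ by Lemma~\ref{lem:weak}, while $|\delta_j|=r$ a.e.\ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\eps_j\to0$ and $\delta_j^2\to\mu$ as above. For the harmonic mean, $v=b-1=(\gamma-1)/(\gamma+1)$ and $v_j=b_j-1$ take values in a compact subset of $(-1,1)$, and
\[
\Theta(x,y)=\frac{b(x)b(y)}{1-v(x)v(y)}=b(x)b(y)+\ip{P(v(x))}{P(v(y))}_{\ell^2},
\]
where $P(v)=\bigl((1+v)v^l\bigr)_{l\ge1}$. The same formula holds for $\Theta_j$, and the series converge uniformly. Along a subsequence, each component $P_l(v_j)$ has a weak$^*$ limit $Q_l$. By Lemma~\ref{lem:kernel},
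\begin{equation}\label{eq:gram}
\ip{Q(x)}{Q(y)}_{\ell^2}=\ip{P(v(x))}{P(v(y))}_{\ell^2}\ \text{ a.e.},\qquad Q_1=P_1(v)+\mu.
\end{equation}
The function $v$ is continuous, vanishes in $\Omega_e$ and is positive somewhere. Hence $A_r=\{0<v<r\}$ has positive measure for all $r>0$. Let $P^r$ and $Q^r$ be the integrals of $P(v)$ and $Q$ over $A_r$, both divided by $\int_{A_r}P_1(v)>0$.

As $r\to0$ we have $P^r\to(1,0,0,\dots)$ in $\ell^2$. By \eqref{eq:gram}, $\|Q^r\|_{\ell^2}=\|P^r\|_{\ell^2}$ and $Q^r_1\ge1$, so $Q^r$ has the same limit. Integrating \eqref{eq:gram} in $x$ alone gives $\ip{Q^r}{Q(y)}=\ip{P^r}{P(v(y))}$ for a.e.\ $y$. Letting $r\to0$ along a sequence, we get $Q_1=P_1(v)$, that is, $\mu=0$.
\end{proof}

For the rate we need a regularity statement, whose proof is in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:regularity}
Suppose that $\gamma|_\Omega$ has a $C^m$ extension, $m\ge1$, and let $\phi\in C_c^\infty(\Omega)$. Then
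\[
\ell(x)=\int_{\R^n}\partial_1\Psi(b(x),b(y))\,k(x-y)|D\phi(x,y)|^2\,dy,\qquad x\in\Omega,
\]
has a $C^m$ extension. Moreover, $L_\gamma\phi=bq$ in $H^*$ for some $q\in C_c(\R^n\setminus\{0\})\cap H^{m-s}(\R^n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
If \eqref{eq:main} fails, there are $\gamma_j\in\cG_1$ with $\eps_j\le1/2$ and
\[
d_j:=\|\delta_j\|_{L^2}>j\,|\log\eps_j|^{-m}.
\]
Since $d_j$ is bounded, $\eps_j\to0$. By (i) or (ii), $\eps_j>0$ and $d_j\to0$. With $N=N_j=c_0|\log\eps_j|$ we have
\[
N^{-m}=o(d_j),\qquad e^{-N}=o(d_j^2).
\]
We will find $\phi\in C_c^\infty(\Omega)$ for which $(B_{\gamma_j}-B_\gamma)(\phi,\phi)$ has size at least $cd_j^2$ by convexity, while the data force it to be $o(d_j^2)$.

\emph{Step 1: linear terms are negligible.} Any $\ell\in C^m(\R^n)$ agrees on $\Omega$ with $h^\sharp$ for some $h\in C_c^m(\R^n)$. Applying \eqref{eq:low1} to $\Pi_Nh$ gives
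\begin{equation}\label{eq:linear}
\Bigl|\int\ell\,\delta_j\,dx\Bigr|\le C(e^{-N}+N^{-m}d_j)=o(d_j^2).
\end{equation}
In particular, the unit vectors $e_j=\delta_j/d_j$ tend weakly to $0$ in $L^2(\Omega)$. If $\gamma\equiv1$, then $1$ is an endpoint of $I$ and $d_j^2\le C|\int\delta_j|$, contrary to \eqref{eq:linear}. So we may assume that $\gamma\not\equiv1$.

\emph{Step 2: the choice of $\phi$.} By Lemma~\ref{lem:convex} there are a ball $B_{2r_0}(x_0)\subset\Omega$ and a sign $\sigma$ such that $\sigma\partial_1^2\Psi(\tau,b(y))\ge c>0$ for $y\in B_{2r_0}(x_0)$ and $\tau\in\beta(I)$. Fix $0\neq\phi_0\in C_c^\infty(B_1)$. For $r<r_0$ let $\phi(x)=\phi_0((x-x_0)/r)$ and
\[
E(x,y)=k(x-y)|D\phi(x,y)|^2,\qquad\psi(x,\tau)=\int_{\R^n}\Psi(\tau,b(y))E(x,y)\,dy.
\]
Since $\inf_{a\in\R}\int_{B_1}|a-\phi_0|^2>0$, the integral of $E(x,\cdot)$ over $B_{2r_0}(x_0)$ is at least $cr^{-2s}$ for $x\in B_r(x_0)$, and at least $cr^n$ for all $x\in\Omega$. Its integral over the complement is at most $Cr_0^{-2s}$ for $x\in B_r(x_0)$, and vanishes for other $x$. We can therefore fix $r$ so small that
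\begin{equation}\label{eq:psi}
\sigma\,\partial_\tau^2\psi(x,\tau)\ge2c_1>0,\qquad x\in\Omega,\ \tau\in\beta(I).
\end{equation}
The kernel $E$ is symmetric, bounded away from the diagonal, and satisfies
\begin{equation}\label{eq:E}
\sup_x\int E(x,y)\,dy<\infty,\qquad\sup_x\int_{|x-y|<t}E(x,y)\,dy\le Ct^{2-2s}.
\end{equation}

\emph{Step 3: the lower bound.} By the symmetry of $\Psi$ and $E$,
\begin{align*}
(B_{\gamma_j}-B_\gamma)(\phi,\phi)={}&\int_\Omega\bigl[\psi(x,b_j(x))-\psi(x,b(x))\bigr]dx\\
&+\frac{d_j^2}2\iint e_j(x)e_j(y)Z_j\,E\,dx\,dy,
\end{align*}
where
\[
Z_j(x,y)=\int_0^1\!\!\int_0^1\partial_1\partial_2\Psi\bigl(b(x)+t\delta_j(x),\,b(y)+t'\delta_j(y)\bigr)dt\,dt'.
\]
The functions $Z_j$ are uniformly bounded and converge in $L^2(\Omega\times\Omega)$. The part of the double integral over $|x-y|\ge t$ tends to zero, because $e_j\otimes e_j$ tends weakly to zero. The remaining part is $O(t^{2-2s})$ by \eqref{eq:E} and Schur's test. So the double integral tends to zero.

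In the single integral we use Taylor's formula and \eqref{eq:psi}. The linear term is $\int\ell\,\delta_j$ with $\ell$ as in Lemma~\ref{lem:regularity}, so \eqref{eq:linear} applies to it. We conclude that
\begin{equation}\label{eq:lower}
\sigma(B_{\gamma_j}-B_\gamma)(\phi,\phi)\ge(c_1-o(1))\,d_j^2.
\end{equation}

\emph{Step 4: approximation of $\phi$ from the exterior.} Let $q$ be as in Lemma~\ref{lem:regularity}. Write $q=h^\sharp$ with $h\in C_c\cap H^{m-s}$, and put $q_j=(\Pi_Nh)^\sharp$. Then $q_j\to q$ uniformly on $\Omega$, and $\|h-\Pi_Nh\|_{H^{-s}}\le CN^{-m}$. Since $b|_\Omega$ has a $C^1$ extension, the map $w\mapsto|\zeta|^{2s-n}(bw)(\eta(\zeta))$ is bounded from $H$ to $H^s(\R^n)$. By \eqref{eq:inversion} and duality,
\begin{equation}\label{eq:res1}
\|bq_j-L_\gamma\phi\|_{H^*}\le CN^{-m}=o(d_j).
\end{equation}
We claim that also
\begin{equation}\label{eq:res2}
\|b_jq_j-L_{\gamma_j}\phi\|_{H^*}=o(d_j).
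\end{equation}
First, $e_jq_j$ tends to zero weakly in $L^2(\Omega)$, hence strongly in $H^*$. It remains to show that $d_j^{-1}(B_{\gamma_j}-B_\gamma)(\phi,w_j)\to0$ for every bounded sequence $w_j$ in $H$. This quantity is half the $L^2(\R^{2n})$ inner product of $k^{1/2}Dw_j$ with
\[
T_j=d_j^{-1}(\Theta_j-\Theta)\,k^{1/2}D\phi,\qquad k=k(x-y).
\]
We have $|T_j|\le C(|e_j(x)|+|e_j(y)|)E^{1/2}$. By \eqref{eq:E}, $T_j$ is bounded in $L^2$, and its norm over $|x-y|<t$ is $O(t^{1-s})$. Moreover,
\[
d_j^{-1}(\Theta_j-\Theta)=\partial_1\Psi\,e_j(x)+\partial_2\Psi\,e_j(y)+O\bigl(d_j(e_j(x)^2+e_j(y)^2)\bigr),
\]
with the derivatives evaluated at $(b(x),b(y))$. Testing with bounded functions of compact support off the diagonal shows that $T_j\to0$ weakly in $L^2$. Finally, $w_j$ is precompact in $L^2(\R^n)$, so $k^{1/2}Dw_j$ is precompact in $L^2(\{|x-y|\ge t\})$ for each $t>0$. This proves \eqref{eq:res2}.

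\emph{Step 5: the upper bound.} For any kernel and any $g\in H^*$,
\[
\ip{g}{Gg}=2\ip{g}{\phi}-B(\phi,\phi)+\ip{g-L\phi}{G(g-L\phi)}.
\]
Use this for $\gamma_j$ with $g=b_jq_j$ and for $\gamma$ with $g=bq_j$, and subtract. By \eqref{eq:low2}, \eqref{eq:res1} and \eqref{eq:res2},
\[
(B_{\gamma_j}-B_\gamma)(\phi,\phi)=2\int\delta_jq_j\phi\,dx+o(d_j^2).
\]
The function $h_j=\Pi_Nh\cdot\Pi_N(\phi\circ\eta)$ lies in $\cB_{2N}$, is bounded in $L^2$, and satisfies $|q_j\phi-h_j^\sharp|\le CN^{-m}$ on $\Omega$. By \eqref{eq:low1}, the last integral is $O(e^{-N}+N^{-m}d_j)=o(d_j^2)$. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

\begin{proof}[Proof of (i) and (ii)]
After a translation, $\gamma=t_0$ on a ball $V\Subset W$ centred at $0$. We use the notation of Proposition~\ref{prop:low}, put $\delta=b'-b$, and write $\|\cdot\|$ for the norm of $L^2(U,k\,dy)$. By \eqref{eq:ext} it suffices to estimate $\|\delta\|$ for small $\eps>0$.

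Let $x_1\in W$ be a Lebesgue point of $b$ with $b(x_1)\ne t_0$. Let $\varphi\ge0$ be a standard mollifier of small radius $r$ centred at $x_1$, and put
\[
\psi(y,\tau)=\int\varphi(x)\,\Psi(\tau,b(x))\,\frac{k(x-y)}{k(y)}\,dx,\qquad y\in U,\ \tau\in\beta(I).
\]
For $x$ near $x_1$ and $y\in U$, the quotient $k(x-y)/k(y)$ lies between two positive constants. Also, $\int\varphi\,|b-b(x_1)|\to0$ as $r\to0$. By Lemma~\ref{lem:convex} we can fix $r$ and a sign $\sigma$ so that $\sigma\partial_\tau^2\psi\ge2c>0$. With $\ell(y)=\partial_\tau\psi(y,b(y))$ we obtain
\[
\sigma\int\kappa\varphi\,dx=\sigma\int_U\bigl[\psi(y,b'(y))-\psi(y,b(y))\bigr]k\,dy\ge\sigma\int_U\ell\,\delta\,k\,dy+c\|\delta\|^2.
\]
The left side is $O(\eps^\theta)=O(e^{-N})$ by \eqref{eq:kappa}, applied on a ball around $x_1$. In the linear term we replace $\ell$ by $h\circ\eta$ with $h\in\cB_N$, and use \eqref{eq:low1} and the Cauchy--Schwarz inequality. This yields
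\begin{equation}\label{eq:best}
\|\delta\|^2\le Ce^{-N}(1+\|h\|_{L^2})+C\|\ell-h\circ\eta\|^2,\qquad h\in\cB_N.
\end{equation}
The bounded function $\ell$ does not depend on $\gamma'$. Thus (i) follows from \eqref{eq:density}.

For (ii), let $U^*$ be the closure of $\eta(U)$, which is compact. By \eqref{eq:inversion}, $\partial_\tau\psi(y,\tau)=Y(\eta(y),\tau)$, where $Y(\zeta,\tau)$ is smooth for $\zeta$ near $U^*$ and $\tau$ in the range of $\beta$. The function $\beta(\tilde\gamma\circ\eta)$ lies in $H^m_{\rm loc}\cap L^\infty$ and is constant near $0$. Composition with smooth functions preserves this space \cite[Chapter~5]{RuSi96}. Hence $\ell=g\circ\eta$ on $U$, where $g\in H^m(\R^n)$ has compact support and is smooth near $0$.

Take $h=\Pi_Ng$. Then $\|g-h\|_{L^2}\le CN^{-m}$, and $|g-h|\le CN^{-m}$ near $0$. Therefore
\[
\|\ell-h\circ\eta\|^2=\int_{U^*}|g-h|^2|\zeta|^{2s-n}\,d\zeta\le CN^{-2m},
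\]
and \eqref{eq:best} gives the logarithmic estimate.

In the analytic case we can take $g$ to be real analytic near $U^*$. There are cutoffs $\chi_L$, equal to $1$ on $U^*$ and supported in a fixed compact set on which $g$ is analytic, such that $|\partial^\alpha\chi_L|\le(CL)^{|\alpha|}$ for $|\alpha|\le L$; see \cite[Theorem~1.4.2]{Hor}. Then $\|\chi_Lg\|_{H^L}\le(CL)^L$. Let $h$ be the orthogonal projection of $\chi_Lg$ onto $\cB_N$, where $L=\lfloor N/C'\rfloor$ and $C'$ is large. For large $N$ we have $\|h\|_{L^2}\le C$ and
\[
\sup_{U^*}|g-h|\le CN^{n/2-L}(CL)^L\le Ce^{-cN}.
\]
Since $e^{-N}=\eps^{c_0}$, the H\"older estimate follows from \eqref{eq:best}.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\gamma$ be continuous and nowhere analytic on a ball $V\Subset W$ centred at $0$, and let $\|\Lambda_{\gamma_j}-\Lambda_\gamma\|_W\to0$. The functions
\[
\Phi_j(x,t)=\int_U\bigl[F(t,\gamma_j(y))-F(t,\gamma(y))\bigr]k(x-y)\,dy
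\]
are holomorphic and uniformly bounded on a fixed complex neighbourhood of $\overline V\times I$. Let $\Phi$ be the limit of a subsequence. By \eqref{eq:kappa}, $\Phi(x,\gamma(x))=0$ on $V$.

By induction, $\partial_t^l\Phi(x,\gamma(x))=0$ on $V$ for all $l$. Indeed, if this held for $l-1$ but failed for $l$ at some point, the implicit function theorem would make $\gamma$ analytic near that point. Hence $\Phi=0$ on $V\times I$, and the whole sequence $\Phi_j$ tends to zero there.

Lemma~\ref{lem:runge} and \eqref{eq:density} now give $F(t,\gamma_j)\to F(t,\gamma)$ weakly$^*$ on $U$ for every $t\in I$. Take distinct $t_0,t_1\in I$, and put $b=\beta(\gamma)$, $b_j=\beta(\gamma_j)$ and $g=\Psi(\cdot,\beta(t_1))$. Then $b_j\to b$ and $g(b_j)\to g(b)$ weakly$^*$ on $U$. By Lemma~\ref{lem:convex},
\[
c\int_U(b_j-b)^2k\,dy\le\Bigl|\int_U\bigl[g(b_j)-g(b)-g'(b)(b_j-b)\bigr]k\,dy\Bigr|\to0.
\]
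Together with \eqref{eq:ext} this proves stability.
\end{proof}

\section{Counterexamples to stability and to partial data uniqueness}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(i) Use the notation of Section~\ref{sec:means} with $t_0=1$. There are $r>0$ and a compact set $K\subset\Omega$ of positive measure on which $b\pm r\in\beta(I)$. By Lemma~\ref{lem:convex}, $\Psi$ is affine in each variable, so the limit in \eqref{eq:laminate} is $\Theta_\gamma$. By Lemma~\ref{lem:weak} the data of $\gamma_j=\beta^{-1}(b_j)$ converge to those of $\gamma$, although $|b_j-b|=r$ a.e.\ on $K$.

(ii) Let $t_0$ be an interior point of $I$. Take $0\ne g\in C_c^\infty(\R^n)$ with $\int g=0$ and $t_0+g\in\beta(I)$. Choose $R$ with $\overline\Omega\cup\overline W\subset B_R$. For $|y_0|$ large and $x\in\overline{B_{2R}}$ put
\[
\Phi_{y_0}(x,\rho)=\int\bigl[\Psi(t_0+g(y),\rho)-\Psi(t_0,\rho)\bigr]\frac{k(x-y-y_0)}{k(y_0)}\,dy.
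\]
As $|y_0|\to\infty$, the quotient tends to $1$ together with its derivatives in the $C^1$ sense. By Taylor's formula, Lemma~\ref{lem:convex} and $\int g=0$, the functions $\Phi_{y_0}$ converge in $C^1(\overline{B_{2R}}\times\beta(I))$ to
\[
\Phi_\infty(\rho)=(\rho-t_0)\int g(y)^2\int_0^1(1-t)\,\Xi(t_0+tg(y),\rho)\,dt\,dy.
\]
This function has a simple zero at $t_0$. Hence, for $|y_0|$ large, there is a smooth function $\rho\colon B_{2R}\to\beta(I)$ with $\Phi_{y_0}(x,\rho(x))=0$.

Take $\chi\in C_c^\infty(B_{2R};[0,1])$ equal to $1$ on $B_R$, and define $\gamma,\gamma'\in\cG$ by
\[
\beta(\gamma)=t_0+\chi\,(\rho-t_0),\qquad\beta(\gamma')=\beta(\gamma)+g(\cdot-y_0).
\]
The two kernels differ only if one of the variables lies in $y_0+\supp g$, which is outside $B_{2R}$. For $u,v\in H^s(\R^n)$ supported in $B_R$ we therefore have
\[
B_{\gamma'}(u,v)-B_\gamma(u,v)=k(y_0)\int u(x)v(x)\,\Phi_{y_0}(x,\rho(x))\,dx=0.
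\]
The solutions and the DN pairings for data in $C_c^\infty(W)$ involve only such functions. They are thus the same for $\gamma$ and $\gamma'$.
\end{proof}

\section{Exponential instability}\label{sec:instability}

The instability results in \cite{RS18,CRTZ} count the elements of a net in the space of data on a remote annulus. We use instead explicit perturbations of high angular frequency, an idea that also goes back to \cite{Man01}. To estimate their effect on the full data we rotate them through a complex angle, in the spirit of the analytic distortions of spectral theory \cite{Hun86}.

Let $A$ be the generator of rotations in the $(x_1,x_2)$-plane, so that $e^{zA}$ is the rotation by the angle $z\in\R$.

\begin{lemma}\label{lem:rotation}
Let $B_{2r}\Subset\Omega$. Let $\gamma$ be a conductivity that is constant on $B_{2r}\setminus B_r$ and invariant under $e^{2\pi A/M}$ on $B_r$. For $z\in\R$ put $\gamma_z=\gamma\circ e^{-zA}$ in $B_r$ and $\gamma_z=\gamma$ elsewhere. Then
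\[
\|\Lambda_{\gamma_z}-\Lambda_\gamma\|_*\le Ce^{-cM},
\]
where $c,C>0$ depend only on $n$, $s$, the diameter of $\Omega$, and the upper and lower bounds of $\gamma$.
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[3/2,\infty)$. For $z\in\mathbb C$ let
\[
T_z(x)=e^{z\chi(|x|/r)A}x,\qquad J_z(x,y)=\frac{(T_zx-T_zy)\cdot(T_zx-T_zy)}{|x-y|^2},
\]
where the dot product is bilinear. For real $z$, the map $T_z$ rotates each sphere centred at $0$. It is a volume preserving diffeomorphism, equal to the identity outside $B_{2r}$, and $\gamma_z\circ T_z=\gamma$. A change of variables gives
\[
B_{\gamma_z}(u,v)=B_{\Theta^z}(u\circ T_z,v\circ T_z),\qquad\Theta^z=\Theta_\gamma J_z^{-\lambda}.
\]
Composition with $T_z$ preserves $H$, and $f\circ T_z-f\in H$ for every $f\in H^s(\R^n)$. Hence $\Lambda_{\gamma_z}=\Lambda_{\Theta^z}$ for real $z$.

For complex $|z|\le1$, the Lipschitz constant of $T_z-\mathrm{id}$ is at most $C|z|$, independently of $r$. So there is $z_0=z_0(n,s)>0$ such that $J_z^{-\lambda}$ is holomorphic in $z$ and $|J_z^{-\lambda}-1|\le1/2$ for $|z|<z_0$. On this disc the forms $B_{\Theta^z}$ depend holomorphically on $z$ and are uniformly bounded. They are also uniformly coercive on the complexification of $H$, since $\operatorname{Re}\Theta^z\ge\frac12\Theta_\gamma$. By the Lax--Milgram theorem, for unit vectors $f,g\in H^s(\R^n)$ the function
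\[
p(z)=\ip{\Lambda_{\Theta^z}f}{g}
\]
is holomorphic and bounded by a constant $C$ for $|z|<z_0$.

On the real axis $\gamma_z$ has period $2\pi/M$. For large $M$, the function $p$ therefore extends to a holomorphic function with this period on the strip $|\operatorname{Im}z|\le z_0/2$, with the same bound. Shifting the contour shows that the coefficient of $e^{ilMz}$ in its Fourier series is at most $Ce^{-|l|Mz_0/2}$. Thus $|p(z)-p(0)|\le Ce^{-Mz_0/2}$ for real $z$. For bounded $M$ the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instability}]
Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Take a nonzero $\psi\in C_c^\infty(B_1\setminus\{x_1=x_2=0\})$ that is invariant under the rotations $e^{zA}$, and put
\[
g_M=M^{-m}\psi\cos(M\vartheta).
\]
Then $\|g_M\|_{L^2}=cM^{-m}$ and $\|g_M\|_{C^m}\le C\|\psi\|_{C^m}$. The rotation by $\pi/M$ turns $g_M$ into $-g_M$. We take $\psi$ so small that the conductivities below belong to $\mathcal C$. Choose disjoint balls $B_{2r_j}(y_j)$, $j\ge1$, with $r_j\le1$, inside a compact subset of $O$.

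(i) Apply Lemma~\ref{lem:rotation}, after a translation, to the pair $\gamma_0\pm r_1^mg_M((\cdot-y_1)/r_1)$.

(ii) For integers $M_j\to\infty$ let
\[
\gamma=\gamma_0+\sum_{j\ge1}2^{-j}r_j^m\,g_{M_j}\bigl((\cdot-y_j)/r_j\bigr).
\]
The series converges in $C^m$. Let $\gamma_j$ be obtained by changing the sign of its $j$th term. By Lemma~\ref{lem:rotation},
\[
\eps_j\le Ce^{-cM_j},\qquad\|\gamma-\gamma_j\|_{L^2}=c'\,2^{-j}r_j^{m+n/2}M_j^{-m},
\]
with constants independent of $j$ and of the sequence $(M_j)$. Since $M^m\omega(Ce^{-cM})\to0$ as $M\to\infty$, it suffices to choose each $M_j$ large enough.
\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Let $u_j\to u$ weakly in $H^s(\R^n)$ and let $v\in H^s(\R^n)$. Then $k\,Du_jDv\to k\,DuDv$ in $L^1(\R^{2n})$. Indeed, this holds on compact sets off the diagonal because $u_j\to u$ in $L^2_{\rm loc}$, and the remainder is uniformly small by the Cauchy--Schwarz inequality. Arguing with subsequences, we conclude that
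\begin{equation}\label{eq:app}
(B_{\Theta_j}-B_\Theta)(u_j,v)\to0\quad\text{for every bounded sequence $u_j$ in $H^s(\R^n)$.}
\end{equation}
Let $u_j$ be the solution for $\Theta_j$ with exterior value $f$, and $v$ the solution for $\Theta$ with exterior value $g$. Then
\[
\ip{(\Lambda_{\Theta_j}-\Lambda_\Theta)f}{g}=(B_{\Theta_j}-B_\Theta)(u_j,v),
\]
which proves the first claim.

For the second, let $f_j,g_j\in C_c^\infty(W)$ be unit vectors, with solutions $u_j$ for $\Theta_j$ and $v_j$ for $\Theta$. Passing to a subsequence, we may assume that $g_j$ and $v_j$ converge weakly in $H^s$. Let $v$ be the limit of $v_j$ and put $z_j=v_j-v$. Then $\|z_j\|_{L^2_s}\to0$. By \eqref{eq:app} it suffices to show that $(B_{\Theta_j}-B_\Theta)(u_j,z_j)\to0$.

Take $\chi\in C_c^\infty(\R^n\setminus\overline W)$ equal to $1$ near $K$. Then $\chi^2z_j\in H$, so $B_\Theta(z_j,\chi^2z_j)=0$. The identity $|D(\chi z)|^2=Dz\,D(\chi^2z)+z(x)z(y)|D\chi|^2$ gives
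\[
B_\Theta(\chi z_j,\chi z_j)=\frac12\iint\Theta\,k\,z_j(x)z_j(y)|D\chi|^2\,dx\,dy\le C\|z_j\|_{L^2_s}^2.
\]
Since $1-\chi$ vanishes near $K$, we also have
\[
\iint_{K\times\R^n}k\,|D((1-\chi)z_j)|^2\,dx\,dy\le C\|z_j\|_{L^2_s}^2.
\]
As $\Theta_j-\Theta$ vanishes on $K^c\times K^c$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regularity}]
Let $\tilde b\in C^m(\R^n)$ extend $b|_\Omega$, with values in a compact subset of the range of $\beta$. Write $k=k_0+k_1$, where $k_0=\chi k$. Here $\chi$ is a smooth even cutoff with values in $[0,1]$, equal to $1$ near $0$ and supported in $\{|z|<\dist(\supp\phi,\Omega^c)\}$. The contributions of $k_1$ to $\ell$ and to $L_\gamma\phi$ are
\[
\int\partial_1\Psi(\tilde b(x),b(y))k_1(x-y)|D\phi|^2\,dy\quad\text{and}\quad\int\Psi(\tilde b(x),b(y))k_1(x-y)D\phi\,dy.
\]
Both are $C^m$ functions of $x$.

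If $k_0(x-y)D\phi(x,y)\neq0$, then $x$ and $y$ both lie in $\Omega$. So we may replace $b$ by $\tilde b$ in the contributions of $k_0$. Put $y=x+z$. The integrand of $\ell$ and its $x$-derivatives up to order $m$ are then $O(|z|^2k_0(z))$, which is integrable. This proves the first claim.

The contribution of $k_0$ to $L_\gamma\phi$ is
\[
g(x)=\mathrm{p.v.}\!\int A_z(x)k_0(z)\,dz,\qquad A_z(x)=\Psi(\tilde b(x),\tilde b(x+z))\bigl(\phi(x)-\phi(x+z)\bigr).
\]
Since $A_z(x)=-\Psi(\tilde b(x),\tilde b(x))\nabla\phi(x)\cdot z+O(|z|^2)$, the principal value converges uniformly, and $g\in C_c(\R^n)$. Moreover, $\|A_z\|_{H^m}\le C|z|$. For $|\alpha|\le m$ and $w\in C_c^\infty(\R^n)$, symmetrization and integration by parts give
\begin{align*}
\Bigl|\int g\,\partial^\alpha w\,dx\Bigr|&=\frac12\Bigl|\iint\partial^\alpha A_z(x)\bigl(w(x)-w(x+z)\bigr)k_0(z)\,dx\,dz\Bigr|\\
&\le C\int|z|\,\|w-w(\cdot+z)\|_{L^2}\,k_0(z)\,dz\le C\|w\|_{H^s}.
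\end{align*}
Hence $g\in H^{m-s}(\R^n)$. To obtain $q$, add the two contributions to $L_\gamma\phi$, divide by $\tilde b$, and multiply by a cutoff in $C_c^\infty(\R^n\setminus\{0\})$ that equals $1$ on $\overline\Omega$. Multiplication by functions in $C_c^m$ preserves $H^{m-s}$, so $q$ has the stated regularity.
\end{proof}

\begin{thebibliography}{DGLZ12}

\bibitem[Ale88]{Ale88} G. Alessandrini, \emph{Stable determination of conductivity by boundary measurements}, Appl. Anal. 27 (1988).

\bibitem[AC08]{AC08} G. Alessandrini and E. Cabib, \emph{EIT and the average conductivity}, J. Inverse Ill-Posed Probl. 16 (2008).

\bibitem[BCR24]{BCR} H. Baers, G. Covi and A. R\"uland, \emph{On instability properties of the fractional Calder\'on problem}, preprint (2024).

\bibitem[BR26]{BR} H. Baers and A. R\"uland, \emph{On the transfer of stability from the local to the fractional anisotropic Calder\'on problem with exterior measurements}, arXiv:2604.10749.

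\bibitem[BE19]{BE} J. C. Bellido and A. Evgrafov, \emph{A simple characterization of $H$-convergence for a class of nonlocal problems}, arXiv:1903.11585.

\bibitem[Cal80]{C80} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980.

\bibitem[Cov20]{Cov20} G. Covi, \emph{Inverse problems for a fractional conductivity equation}, Nonlinear Anal. 193 (2020).

\bibitem[CKR25]{CKR} G. Covi, A. Kujanp\"a\"a and J. Railo, \emph{Partial data stability for the inverse fractional conductivity problem}, arXiv:2505.18567.

\bibitem[CRTZ22]{CRTZ} G. Covi, J. Railo, T. Tyni and P. Zimmermann, \emph{Stability estimates for the inverse fractional conductivity problem}, arXiv:2210.01875.

\bibitem[CRZ22]{CRZ} G. Covi, J. Railo and P. Zimmermann, \emph{The global inverse fractional conductivity problem}, arXiv:2204.04325.

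\bibitem[DSV17]{DSV17} S. Dipierro, O. Savin and E. Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. 19 (2017).

\bibitem[DGLZ12]{DGLZ12} Q. Du, M. Gunzburger, R. B. Lehoucq and K. Zhou, \emph{Analysis and approximation of nonlocal diffusion problems with volume constraints}, SIAM Rev. 54 (2012).

\bibitem[DRR26]{DRR} M. Dwivedi, J. Railo and A. Rupp, \emph{A finite element exterior-to-interior reconstruction in the fractional conductivity inverse problem}, arXiv:2610.10484.

\bibitem[FTY+22]{Fan22} Y. Fan, X. Tian, X. Yang, X. Li, C. Webster and Y. Yu, \emph{An asymptotically compatible probabilistic collocation method for randomly heterogeneous nonlocal problems}, J. Comput. Phys. 465 (2022).

\bibitem[FKR14]{FKR14} D. Faraco, Y. Kurylev and A. Ruiz, \emph{$G$-convergence, Dirichlet to Neumann maps and invisibility}, J. Funct. Anal. 267 (2014).

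\bibitem[FP18]{FP18} D. Faraco and M. Prats, \emph{Characterization for stability in planar conductivities}, J. Differential Equations 264 (2018).

\bibitem[GSU20]{GSU20} T. Ghosh, M. Salo and G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020).

\bibitem[H\"or90]{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[Hun86]{Hun86} W. Hunziker, \emph{Distortion analyticity and molecular resonance curves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986).

\bibitem[Man01]{Man01} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems 17 (2001).

\bibitem[RS18]{RS18} A. R\"uland and M. Salo, \emph{Exponential instability in the fractional Calder\'on problem}, Inverse Problems 34 (2018).

\bibitem[RS20]{RS20} A. R\"uland and M. Salo, \emph{The fractional Calder\'on problem: low regularity and stability}, Nonlinear Anal. 193 (2020).

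\bibitem[RuSi96]{RuSi96} T. Runst and W. Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, 1996.

\bibitem[UZ26]{UZ} G. Uhlmann and P. Zimmermann, \emph{Fractional Calder\'on problem with $L^\infty$-conductivities}, arXiv:2610.17524.

\bibitem[Vis84]{Vis84} A. Visintin, \emph{Strong convergence results related to strict convexity}, Comm. Partial Differential Equations 9 (1984).

\end{thebibliography}

\end{document}
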